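# Electromagnetic resonances and extraordinary transmission for a subwavelength annular gap in a real metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Maxwell equations for a slab of Drude metal, with skin depth $\delta$ and damping rate $\gamma$, cut along an arbitrary smooth closed curve by a gap of width $h$. For small $h$ and $\delta$ and weak damping, we determine the scattering resonances with error bounds that are uniform in the ratio $\delta/h$. They lie near $\sqrt{\mu h/(h+2\delta)}$, where $\mu$ is a Neumann eigenvalue of the wall of the gap. Their widths are sums of an explicit Ohmic term and an explicit radiative term. For radiating modes we derive the line shape of the field and of the transmitted power. The field enhancement has exact order $(h+2\delta)/(h^2+\gamma\delta)$, and the transmission cross section is comparable to the squared wavelength if and only if $\gamma\delta\lesssim h^2$. We also prove that a lossless film with a square array of circular gaps is totally transmitting at some frequency, however small its open area.

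## 1 Introduction

A metal film with holes much smaller than the wavelength can transmit far more light than falls on the holes, and the field inside them is then strongly amplified. This extraordinary optical transmission was discovered by Ebbesen et al. [7]. Two mechanisms take part in it: the resonances of the holes and the surface plasmons of the metal [10].

The rigorous theory mostly concerns the first mechanism, because it assumes a perfect conductor. See [2, 14] for cavities and slits in two dimensions, and [16] for the acoustic analogue in three. Lin, Lu and Zhang [13] treated the full Maxwell system for a circular annular gap of width $h$ in a perfect conductor. They obtained resonances with widths of order $h$ and a field enhancement of order $1/h$. They left open how the plasmons of a real metal interact with these resonances. The question matters because fabricated gaps can be much narrower than the skin depth [20]. Their resonances move to ever longer wavelengths as the gap closes [11], which does not happen in a perfect conductor.

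For penetrable metals, the closest rigorous results known to us are scalar and two-dimensional. Bouchitté and Schweizer [3] homogenized a grating of slits, and Lin and Zhang [15] studied plasmon resonance at a nano-gap. For the Maxwell system, plasmon resonances have been analyzed for small particles [1]. Brandão, Holley and Schnitzer [4] applied formal matched asymptotics to a two-dimensional slit in a good conductor. They found that dissipation competes with radiation when the skin depth is of order $h^2$. Resonances of Drude gratings are computed numerically in [19].

We consider the following problem. Let $I=(-l/2,l/2)$ and let $S=\mathbb R^2\times I$ be the slab. Let $\Gamma$ be a smooth simple closed plane curve $x(\sigma)$, with arc length $\sigma$, outer normal $\nu$ and tangent $\mathbf t=e_3\times\nu$. The gap and the metal are
$$G=\{x(\sigma)+t\nu(\sigma):0<t<h\}\times I,\qquad \Omega_M=S\setminus\overline G .$$
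The metal has the Drude permittivity $1-[\delta^2k(k+i\gamma)]^{-1}$, with $\delta>0$ and $\gamma\ge0$, and the rest of space is vacuum. The electric field satisfies
$$\operatorname{curl}\operatorname{curl}E+\tau 1_{\Omega_M}E-k^2E=0\quad\text{in }\mathbb R^3,\qquad \tau=\frac{k}{\delta^2(k+i\gamma)}.\tag{1.1}$$
The answer is expressed through
$$d=h+2\delta,\qquad s=\sqrt{h/d},\qquad w=\frac{h^2+\gamma\delta}{d}.\tag{1.2}$$
We assume that $d$ is small and that $\gamma$ is small compared with the frequency scale $s$, in the precise sense of (2.1). No relation between $h$ and $\delta$ is imposed. Our results are the following.

**(i)** The resonances with $|k|\asymp s$ and $|\arg k|<\pi/8$ correspond, with multiplicity, to the positive Neumann eigenvalues $\mu$ of $\Gamma\times I$. They satisfy
$$k\approx\sqrt{\frac{\mu h}{h+2\delta}}-\frac i2\,\frac{\gamma\delta+\mu h^2P}{h+2\delta},$$
where $P$ is a Rayleigh quotient of an explicit radiation matrix (Theorem 4.4). Thus the hole resonances of [13], for $\delta\ll h$, and the gap plasmons, for $h\ll\delta$, belong to one family.

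**(ii)** For radiating modes excited by a plane wave, we find the field in the gap and the transmitted power across the whole resonance (Theorem 5.1). The maximal enhancement has exact order $1/w$. The maximal transmission cross section has exact order $\lambda^2(1+\gamma\delta/h^2)^{-2}$, where $\lambda$ is the wavelength.

**(iii)** For a square array of circular gaps we find the transmission coefficient. If $\gamma=0$, its modulus equals one exactly at some frequency (Theorem 5.4).

Several of the limiting formulas are familiar in physics. The factor $s$ is the speed of the wave between two infinite metal walls found by Swihart [18] and Economou [8]. Lorentzian lines are the basis of coupled-mode theory [9], and the cross section $3\lambda^2/4\pi$ in Corollary 5.3 goes back to Harrington [12]. Here they are derived from (1.1), with a complete count of the resonances and uniform remainders.

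There are three difficulties. The permittivity changes sign across an interface with edges, and the gap has no explicit basis of modes. The slab guides surface plasmons to infinity. Finally, the width of a resonance can be far smaller than the error in its position. We replace mode matching by an exact identity, (3.7), for a weighted voltage across the gap. We separate the low horizontal frequencies, which carry both the radiation and the guided plasmons. We then obtain the width from a flux identity for the lossless metal, combined with analyticity in the skin depth.

Section 2 fixes notation and defines the resonances. Section 3 treats the unperforated slab and the fields in the gap. The resonances are analyzed in Section 4, and enhancement and transmission in Section 5. Section 6 discusses the scope of the results.

## 2 Preliminaries

### 2.1 Parameters, spaces and traces

Throughout, $d\le 1/e$. Put
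$$\varepsilon=(d|\log d|)^{1/2},\qquad \eta=\begin{cases}\varepsilon+\gamma/s,&\delta\ge h,\\ \varepsilon+(\gamma/s)|\log d|,&\delta<h.\end{cases}\tag{2.1}$$
Our standing assumption is that $\eta$ is sufficiently small. We have
$$\gamma\le\eta s,\qquad w\lesssim\eta s,\qquad \gamma\varepsilon^2\lesssim\eta w.\tag{2.2}$$
The last inequality holds because $w\ge\gamma/3$ when $\delta\ge h$, and $w\ge d/9$ when $\delta<h$.

Let $\Sigma=\Gamma\times I$, with flat coordinates $y=(\sigma,x_3)$. Let $\varphi_j$ be a real orthonormal basis of Neumann eigenfunctions of $-\Delta_y$ on $\Sigma$. The eigenvalues $\mu_j$ are the numbers $(2\pi m/|\Gamma|)^2+(\pi m'/l)^2$, with $m\in\mathbb Z$ and $m'=0,1,\dots$.

Fix $C_0>1$ such that no $\sqrt{\mu_j}$ equals $C_0$ or $1/C_0$. We consider $k=sz$ with $z$ in
$$\mathcal B=\{z:\ 1/C_0<|z|<C_0,\ |\arg z|<\pi/8\},$$
and we fix $K\ge\max(2C_0,1/l)$. Write
$$\tau=(\delta\zeta)^{-2},\qquad d_\zeta=h+2\delta\zeta .$$
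The *physical value* of $\zeta$ is $(1+i\gamma/k)^{1/2}$. Until Section 4.3, $\zeta$ is an independent variable with $|\zeta-1|<1/8$, so that $\operatorname{Re}\tau\ge\delta^{-2}/2$. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $\Gamma,l,C_0,K$ and on the index of an eigenfunction. They never depend on $h,\delta,\gamma,k,\zeta$.

The $L^2$ norms on $S$, $G$ and $\Omega_M$ are $\|\cdot\|$, $\|\cdot\|_G$ and $\|\cdot\|_M$. All forms are bilinear, and $\langle f,g\rangle=\int_Gf\cdot g$. Real and imaginary parts of matrices are taken entrywise. We give $X=H(\operatorname{curl},S)$ the norm
$$\|E\|_X^2=\|E\|^2+s^{-2}\big(\|\operatorname{curl}E\|^2+\delta^{-2}\|E\|_M^2\big).$$

A horizontal frequency is written $\xi=\rho\hat e$, with $\hat e=(\cos\theta,\sin\theta,0)$. The point $-\xi$ has coordinates $(\rho,\theta+\pi)$, and we normalize $\mathrm d\xi=(2\pi)^{-2}\rho\,\mathrm d\rho\,\mathrm d\theta$. There are four channels $\alpha\in\{\mathrm{TE},\mathrm{TM}\}\times\{+,-\}$. With $\mathbf p_{\rm TE}=ie_3\times\hat e$ and $\mathbf p_{\rm TM}=i\hat e$, set
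$$T_\alpha(\xi;F)=\frac1{\sqrt2}\int_{\mathbb R^2}e^{i\xi\cdot x'}\,\mathbf p_\alpha\cdot\big(F(x',l/2)\pm F(x',-l/2)\big)\,\mathrm dx'.$$
Then $T_\alpha(\xi;\overline F)=\overline{T_\alpha(-\xi;F)}$. Define
$$n_{\rm TE}(F)^2=\sum_\pm\int_{\rho>K}\rho\,|T_{{\rm TE},\pm}(\xi;F)|^2\,\mathrm d\xi,\qquad n_{\rm TM}(F)^2=\sum_\pm\int_{\rho>K}\rho^{-1}|T_{{\rm TM},\pm}(\xi;F)|^2\,\mathrm d\xi .$$

**Lemma 2.1.** *For $F\in X$ and $0<\ell\le1$,*
$$n_{\rm TE}(F)\lesssim\|\operatorname{curl}F\|,\qquad n_{\rm TM}(F)^2\lesssim\ell^{-1}\|F\|^2+\ell\|\operatorname{curl}F\|^2 .$$

*Proof.* Take the Fourier transform in $x'$. For $\rho>K$ and $f\in H^1(I)$,
$$|f(\pm l/2)|^2\lesssim(\rho/\ell)\|f\|_{L^2(I)}^2+(\ell/\rho)\|f'\|_{L^2(I)}^2 .$$
If $f$ is the TE component of $\widehat F$, then $\rho|f|$ and $|f'|$ are bounded by $|\widehat{\operatorname{curl}F}|$, and we take $\ell=1$. If $f$ is the TM component, then $|f'|\le|\widehat{\operatorname{curl}F}|+\rho|\widehat F_3|$. Integration in $\xi$ gives both bounds. ∎

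### 2.2 Formulation of the scattering problem

Let $\operatorname{Im}k>0$ and let $\tau$ be as in (1.1). The sesquilinear form of (1.1), multiplied by $i/k$, is coercive on $H(\operatorname{curl},\mathbb R^3)$. Hence the operator in (1.1) has an inverse $R(k)$. Let $R_0(k)$ be the corresponding inverse for the unperforated slab, and let $\mathcal R=\tau1_GR_01_G$, acting on $L^2(G)^3$.

Suppose an incident wave produces the field $E^{\rm fl}$ when there is no gap. The total field is then $E=E^{\rm fl}+E^{\rm sc}$, where
$$E^{\rm sc}=R_0(\tau e),\qquad (I-\mathcal R)e=E^{\rm fl}|_G,\qquad e=E|_G.\tag{2.3}$$
Moreover $\tau1_GR1_G=(I-\mathcal R)^{-1}-I$. Lemma 3.1 continues $\mathcal R$ holomorphically to $s\mathcal B$. The *resonances* are the poles of the resulting continuation of $1_GR1_G$. They are counted with their Gohberg–Sigal multiplicity as characteristic values of $I-\mathcal R$ [6, Appendix C]. For real $k$, the outgoing solution is the limit from $\operatorname{Im}k>0$.

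Solving the vacuum equations above and below $S$ by Fourier transform reduces the unperforated problem to the following form on $X$:
$$a_0(E,F)=\int_S\big(\operatorname{curl}E\cdot\operatorname{curl}F+(\tau-k^2)E\cdot F\big)+\sum_\alpha\int\Lambda_\alpha\,T_\alpha(-\xi;E)\,T_\alpha(\xi;F)\,\mathrm d\xi .$$
Here
$$\Lambda_{\rm TE}=\kappa,\qquad\Lambda_{\rm TM}=-k^2/\kappa,\qquad\kappa=\rho\,(1-k^2/\rho^2)^{1/2},$$
with the principal root. Let $a_0^\sharp$ be the same form with the last integral restricted to $\rho>K$. Cutting out the gap gives the form
$$a^\sharp(E,F)=a_0^\sharp(E,F)-\tau\langle E,F\rangle .$$
Both truncated forms are symmetric and holomorphic in $(k,\zeta)$. For $\rho>K$ we have $\operatorname{Re}\kappa\asymp|\kappa|\asymp\rho$. Lemma 2.1 therefore gives $|a^\sharp(E,F)|\lesssim s^2\|E\|_X\|F\|_X$.

## 3 Two auxiliary problems

### 3.1 The unperforated slab

By Lemma 2.1 with a small fixed $\ell$, the form $a_0^\sharp(E,\overline E)$ is coercive once $\delta$ is small. Let $A_0:X\to X'$ be the associated isomorphism. We regard $f\in L^2(G)^3$ as the functional $\langle f,\cdot\rangle$.

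For complex $\rho$ with $|\rho|\le K$, put $\beta=(\tau-k^2+\rho^2)^{1/2}$ and
$$v_+(x_3)=\frac{\cosh\beta x_3}{\beta\sinh(\beta l/2)},\qquad v_-(x_3)=\frac{\sinh\beta x_3}{\beta\cosh(\beta l/2)} .$$
Define
$$W_{{\rm TE},\pm}(\xi)=\frac{e^{i\xi\cdot x'}}{\sqrt2}\,v_\pm\mathbf p_{\rm TE},\qquad W_{{\rm TM},\pm}(\xi)=\frac{e^{i\xi\cdot x'}}{\sqrt2}\,\frac{\beta^2v_\pm\mathbf p_{\rm TM}+\rho v_\pm'e_3}{\tau-k^2},$$
$$Z_{{\rm TE},\pm}=v_\pm(l/2),\qquad Z_{{\rm TM},\pm}=\frac{\beta^2v_\pm(l/2)}{\tau-k^2}.$$
These fields solve $\operatorname{curl}\operatorname{curl}W+(\tau-k^2)W=0$ in $S$. They satisfy $\operatorname{curl}W_\alpha\times e_3=2^{-1/2}e^{i\xi\cdot x'}v_\pm'\mathbf p_\alpha$, where $v_\pm'(l/2)=1$ and $v_\pm'(-l/2)=\mp1$. The formulas give
$$Z_\alpha=\delta\zeta(1+O(\delta^2)),\qquad |v_\pm|+\delta|v_\pm'|\lesssim\delta e^{-c(l/2-|x_3|)/\delta},\qquad\|W_\alpha\|_G^2\lesssim h\delta^3.\tag{3.1}$$

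For $e\in L^2(G)^3$ define
$$m_\alpha(\xi;e)=\tau\langle W_\alpha(\xi),e\rangle,\qquad[e]=\sup_{\alpha,\ \theta,\ |\rho|\le K}|m_\alpha(\xi;e)| .$$
Let $\mathcal C$ be the segment from $0$ to $Ke^{-i\pi/4}$, followed by the circular arc to $K$. Set
$$\mathcal Ne=\sum_\alpha\int_{\rho\in\mathcal C}Y_\alpha\,m_\alpha(-\xi;e)\,W_\alpha(\xi)|_G\,\mathrm d\xi,\qquad Y_\alpha=\frac{\Lambda_\alpha}{1+\Lambda_\alpha Z_\alpha}.\tag{3.2}$$

**Lemma 3.1.** *The operator $\mathcal N$ is holomorphic in $(k,\zeta)$ and symmetric for $\langle\cdot,\cdot\rangle$. It satisfies*
$$\|\mathcal Ne\|_G\lesssim h\delta\|e\|_G,\qquad[\mathcal Ne]\lesssim h\delta[e],\qquad|\tau\langle\mathcal Ne,f\rangle|\lesssim[e][f].\tag{3.3}$$
*For the physical $\zeta$, the holomorphic continuation of $\mathcal R$ to $s\mathcal B$ is*
$$\mathcal Re=(A_0^{-1}\tau e)|_G-\mathcal Ne.\tag{3.4}$$

*Proof.* On $\mathcal C$ we have $|\rho^2-k^2|\gtrsim|k|^2$. Hence $|\Lambda_\alpha|\lesssim1$, $|\Lambda_\alpha Z_\alpha|\le1/2$ and $|Y_\alpha|\lesssim1$. This gives holomorphy and, with (3.1), the bounds (3.3). Symmetry follows from the substitution $\xi\to-\xi$.

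Now let $\pi/16<\arg k<\pi/8$ and $E=R_0(\tau e)|_S$. If $q\in L^2(\mathbb R^2)$ is supported in $\rho\le K$, Green's formula gives
$$a_0^\sharp\Big(\int qW_\alpha\,\mathrm d\xi,\,F\Big)=\int q\,T_\alpha(\xi;F)\,\mathrm d\xi .$$
Taking $F=A_0^{-1}\tau e$ shows that $T_\alpha(\xi;A_0^{-1}\tau e)=m_\alpha(\xi;e)$ for $\rho\le K$. The same formula turns the equation $a_0(E,\cdot)=\tau\langle e,\cdot\rangle$ into
$$E=A_0^{-1}\tau e-\sum_\alpha\int_{\rho\le K}\Lambda_\alpha T_\alpha(-\xi;E)\,W_\alpha(\xi)\,\mathrm d\xi .$$
Taking traces yields
$$T_\alpha(-\xi;R_0\tau e)=\frac{m_\alpha(-\xi;e)}{1+\Lambda_\alpha Z_\alpha},\qquad\rho\le K.\tag{3.5}$$
This proves (3.4) with $[0,K]$ in place of $\mathcal C$. For these $k$, the bound $|\rho^2-k^2|\gtrsim|k|^2$ holds throughout the sector between the two paths, and $\kappa$ is holomorphic there. So the path can be moved to $\mathcal C$. The identity theorem completes the proof. ∎

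### 3.2 Fields in the gap

Use the coordinates $(y,t)$ in a fixed tubular neighborhood $|t|<t_0$ of $\Sigma$. The metric is $\mathrm dt^2+J^2\mathrm d\sigma^2+\mathrm dx_3^2$, with $J=1+O(t)$. To a field $E$ we associate
$$e_t=E\cdot\nu,\qquad\mathbf e=(JE\cdot\mathbf t,\,E_3),\qquad\mathbf b(E)=\partial_t\mathbf e-\nabla_ye_t .$$
Up to signs and factors $1+O(t)$, the components of $\operatorname{curl}E$ are the two components of $\mathbf b(E)$ and the scalar $\operatorname{curl}_y\mathbf e$.

Fix $\chi\in C_c^\infty(-t_0,t_0)$ equal to one on $|t|\le t_0/2$. Define the profile and the two voltages
$$\psi(t)=\chi(t)\exp\Big(-\frac{\operatorname{dist}(t,[0,h])}{\delta\zeta}\Big),\qquad u(E)=h^{-1/2}\!\int\psi\,e_t\,\mathrm dt,\qquad u_0(E)=h^{-1/2}\!\int_0^he_t\,\mathrm dt.\tag{3.6}$$
Let $\pi_j(E)=\int_\Sigma\varphi_j\,u_0(E)$. Clearly $\|u_0(E)\|_{L^2(\Sigma)}\lesssim\|E\|_G$.

**Lemma 3.2.** *For $E\in X$,*
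$$\nabla_yu(E)=-h^{-1/2}\int\big(\psi\,\mathbf b(E)+\psi'\mathbf e\big)\,\mathrm dt.\tag{3.7}$$
*Moreover $\|u(E)\|_{H^1(\Sigma)}\lesssim\|E\|_X$ and $\|u(E)-u_0(E)\|_{L^2(\Sigma)}\lesssim d\|E\|_X$.*

*Proof.* Insert $\nabla_ye_t=\partial_t\mathbf e-\mathbf b(E)$ and integrate by parts in $t$ to get (3.7). We have $\int|\psi|^2\lesssim d$ and $\int|\psi'|^2\lesssim1/\delta$, and $\psi'$ vanishes in the gap. Hence
$$\|\nabla_yu\|_{L^2(\Sigma)}\lesssim h^{-1/2}\big(d^{1/2}\|\operatorname{curl}E\|+\delta^{-1/2}\|E\|_M\big)\lesssim\|E\|_X .$$
Finally, $\|u-u_0\|_{L^2(\Sigma)}\lesssim(\delta/h)^{1/2}\|E\|_M\le\delta\|E\|_X$. ∎

Up to a gradient, the voltage controls the whole field.

**Lemma 3.3.** *For $E\in X$ there is $U\in H^1(S)$, vanishing on $\Omega_M$, such that*
$$\|E-\nabla U\|\lesssim\|u_0(E)\|_{L^2(\Sigma)}+d\|E\|_X .$$

*Proof.* The construction is linear in $E$, so by density we may take $E$ smooth. Let $E^{(0)}$ and $E^{(h)}$ be the pull-backs of the one-form $e_t\,\mathrm dt+\mathbf e\cdot\mathrm dy$ under $t\mapsto-t$ and $t\mapsto2h-t$. In $G$ put
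$$\tilde E=E-(1-t/h)E^{(0)}-(t/h)E^{(h)} .$$
Its component $\tilde{\mathbf e}$ vanishes at $t=0$ and $t=h$. Also
$$\|\tilde E-E\|_G\lesssim\|E\|_M,\qquad\|\mathbf b(\tilde E)\|_G\lesssim\|\operatorname{curl}E\|+h^{-1}\|E\|_M .$$
Let $f=h^{-1}\int_0^h\tilde e_t\,\mathrm dt$. Set $U=\int_0^t(\tilde e_t-f)$ in $G$ and $U=0$ in $\Omega_M$. Then $U$ vanishes on both walls, and
$$\tilde e_t-\partial_tU=f,\qquad\tilde{\mathbf e}-\nabla_yU=\int_0^t\mathbf b(\tilde E)-\frac th\int_0^h\mathbf b(\tilde E).$$
Since $\|f\|_G\lesssim\|u_0(E)\|_{L^2(\Sigma)}+\|E\|_M$, we obtain
$$\|E-\nabla U\|\lesssim\|u_0(E)\|_{L^2(\Sigma)}+\|E\|_M+h\|\operatorname{curl}E\|.$$
The last two terms are $O(d\|E\|_X)$. ∎

We next construct approximate modes. Let $g=-(\delta\zeta/d_\zeta)\psi$ for $t\le0$ and $g=(\delta\zeta/d_\zeta)\psi$ for $t\ge h$, and let $g$ be affine on $[0,h]$. Define $F_j\in X$ by its components
$$f_t=h^{-1/2}1_{(0,h)}(t)\,\varphi_j(y),\qquad\mathbf f=h^{1/2}g(t)\,\nabla_y\varphi_j(y).$$
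This field is holomorphic in $\zeta$, and $\pi_i(F_j)=\delta_{ij}$.

**Lemma 3.4.** *We have $\|F_j\|_X\lesssim1$ and $\|F_j-h^{-1/2}1_G\varphi_j\nu\|\lesssim d$. For all $E\in X$,*
$$a^\sharp(F_j,E)=\Big(\frac{\mu_jh}{d_\zeta}-k^2\Big)\pi_j(E)+O(s^2\varepsilon\|E\|_X).\tag{3.8}$$
*For $E=F_i$ the remainder is $O(s^2\varepsilon^2)$.*

*Proof.* We have $\operatorname{curl}_y\mathbf f=0$. Up to terms $O(h^{1/2}e^{-c/d})$ coming from $\chi'$,
$$\mathbf b(F_j)=-\frac{h^{1/2}}{d_\zeta}\psi\,\nabla_y\varphi_j\ \ \text{everywhere},\qquad\tau\mathbf f=-\frac{h^{1/2}}{d_\zeta}\psi'\,\nabla_y\varphi_j\ \ \text{in }\Omega_M .$$
Together with $|d_\zeta|\asymp d$ and $|\psi|+|g|\lesssim e^{-c|t|/d}$, this gives the first two bounds. It also gives
$$\|t\,\mathbf b(F_j)\|+\delta^{-1}\|tF_j\|_M\lesssim sd .$$
Thus replacing $J$ by $1$ and dropping the terms with $\chi'$ costs $O(s^2d\|E\|_X)$ in the next formula. By (3.7),
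$$\int_S\operatorname{curl}F_j\cdot\operatorname{curl}E+\tau\int_{\Omega_M}F_j\cdot E=\frac h{d_\zeta}\int_\Sigma\nabla_y\varphi_j\cdot\nabla_yu(E)+O(s^2d\|E\|_X).$$
The integral over $\Sigma$ equals $\mu_j\int_\Sigma\varphi_ju(E)=\mu_j\pi_j(E)+O(d\|E\|_X)$. Also $\int_SF_j\cdot E=\pi_j(E)+O(d\|E\|)$.

It remains to bound the terms on the faces. Suppose $f$ is supported in the planar neighborhood $|t|<t_0$ and $|f|\lesssim r^{-1}e^{-c|t|/r}$, with $r\le1/e$. Integrating first along $\Gamma$ produces the kernel $1+|\log|t-t'||$, so
$$\int\rho^{-1}|\hat f|^2\,\mathrm d\xi\lesssim\iint\frac{|f(x')||f(x'')|}{|x'-x''|}\,\mathrm dx'\mathrm dx''\lesssim|\log r|.\tag{3.9}$$
The tangential trace of $F_j$ is bounded by $Ch^{1/2}(h^{-1}1_{(0,h)}+e^{-c|t|/d})$. Hence $n_{\rm TM}(F_j)^2\lesssim h|\log h|\le\varepsilon^2$. The surface curl of this trace is bounded by $Ch^{1/2}d^{-1}e^{-c|t|/d}$. Hence $n_{\rm TE}(F_j)^2\lesssim h|\log d|=s^2\varepsilon^2$.

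The face terms are therefore $O\big(s\varepsilon\,n_{\rm TE}(E)+s^2\varepsilon\,n_{\rm TM}(E)\big)$. Lemma 2.1 gives (3.8). For $E=F_i$, use the bounds just proved and $d\le\varepsilon^2$. ∎

The last lemma measures the coupling of the gap to the waves of Section 3.1. Put
$$m^0_{\alpha j}(\xi)=\frac1{\sqrt2}\int_\Gamma e^{i\xi\cdot x(\sigma)}\,\mathbf p_\alpha\cdot\nu\,\big(\varphi_j(\sigma,l/2)\pm\varphi_j(\sigma,-l/2)\big)\,\mathrm d\sigma .$$

**Lemma 3.5.** *For $F\in X$ we have $[F]\lesssim h^{1/2}\|F\|_X$. Moreover $m_\alpha(\xi;F_j)=h^{1/2}(m^0_{\alpha j}(\xi)+O(d))$.*

*Proof.* By (3.1), the vertical component of $\tau W_\alpha$ contributes $O((h\delta)^{1/2}\|F_3\|_G)$. The horizontal part is $A(x_3)e^{i\xi\cdot x'}\mathbf p_\alpha$, where $A=2^{-1/2}(1+O(\delta^2))v_\pm''$. In particular $\|A\|_{L^1(I)}\lesssim1$ and $\|A\|_{L^2(I)}\lesssim\delta^{-1/2}$.

Replacing $1_G$ by $\psi$ changes the horizontal contribution by $O(\|F\|_M)$, which is $O(h^{1/2}\|F\|_X)$. After this replacement the contribution is $\int_IAq$, where
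$$q(x_3)=\int\psi\,e^{i\xi\cdot x'}\,\mathbf p_\alpha\cdot F\,\mathrm dx'.$$
The horizontal part $F'$ of $F$ satisfies $\partial_3F'=\nabla'F_3+\operatorname{curl}F\times e_3$. Integrating by parts in $x'$ gives
$$\|q\|_{H^1(I)}\lesssim h^{1/2}\|F\|_G+\delta^{-1/2}\|F\|_M+d^{1/2}\|\operatorname{curl}F\|\lesssim h^{1/2}\|F\|_X .$$
The first claim follows from $H^1(I)\subset L^\infty(I)$.

For the second, note that $F_j=h^{-1/2}\varphi_j\nu+O(h^{1/2})$ pointwise in $G$. One integration by parts gives $\int_Iv_\pm''\varphi_j\,\mathrm dx_3=\varphi_j(\sigma,l/2)\pm\varphi_j(\sigma,-l/2)+O(\delta)$, and the claim follows. ∎

## 4 Analysis of the scattering resonances

### 4.1 A variational formulation in the slab

By (3.3), $Q=I+\mathcal N$ is invertible and $[Q^{-1}e-e]\lesssim h\delta[e]$. Define the symmetric form
$$a(E,F)=a_0^\sharp(E,F)-\tau\langle Q^{-1}E,F\rangle=a^\sharp(E,F)+\tau\langle\mathcal NQ^{-1}E,F\rangle .$$
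By (3.3) and Lemma 3.5,
$$|(a-a^\sharp)(E,F)|\lesssim h\|E\|_X\|F\|_X=s^2d\,\|E\|_X\|F\|_X.\tag{4.1}$$
Substitute $V=A_0^{-1}\tau e$ in (3.4). The equation $(I-\mathcal R)e=f$ becomes
$$e=Q^{-1}(f+V|_G),\qquad a(V,F)=\tau\langle Q^{-1}f,F\rangle\quad\text{for all }F\in X.\tag{4.2}$$

This reduction preserves multiplicities. Indeed, let $B_1V=\tau Q^{-1}(V|_G)$ and $B_2e=A_0^{-1}e$. Then $I-\mathcal R=Q(I-B_1B_2)$, while the operator of $a$ is $A_0(I-B_2B_1)$. The two factors in parentheses are the two Schur complements of $\left(\begin{smallmatrix}I&B_1\\B_2&I\end{smallmatrix}\right)$. After adding identity blocks, they differ by invertible holomorphic factors.

### 4.2 The characteristic equation

For a finite, possibly empty, index set $\mathcal J$, let $X_{\mathcal J}=\{E\in X:\pi_j(E)=0\text{ for }j\in\mathcal J\}$. The next estimate rules out any further modes, such as modes attached to the edges of the metal.

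**Proposition 4.1.** *Fix $\mathcal J$ and $c_0>0$. If $d$ is sufficiently small and*
$$|\mu_jd/d_\zeta-z^2|\ge c_0\quad\text{for all }j\notin\mathcal J,\tag{4.3}$$
*then $s^{-2}a$ defines an isomorphism $X_{\mathcal J}\to X_{\mathcal J}'$ with uniformly bounded inverse.*

*Proof.* By (4.1) it suffices to treat $a^\sharp$. Since this form is symmetric, it suffices to prove a uniform lower bound. Suppose the bound fails. Then there is a sequence of parameters satisfying (4.3), with $d\to0$, and fields $E\in X_{\mathcal J}$ such that
$$\|E\|_X=1,\qquad s^{-2}a^\sharp(E,\cdot)\to0\ \text{ in }X_{\mathcal J}'.$$

*Step 1: the voltage tends to zero.* For each fixed $j\notin\mathcal J$ we have $F_j\in X_{\mathcal J}$. So (3.8) and (4.3) give $\pi_j(E)\to0$. For $j\in\mathcal J$ we have $\pi_j(E)=0$. Thus $u_0(E)\to0$ weakly in $L^2(\Sigma)$. By Lemma 3.2 and Rellich's theorem, the convergence is strong.

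*Step 2: the field tends to zero in $L^2$.* Lemma 3.3 gives $E=\nabla U+E_1$ with $\|E_1\|\to0$. Since $\|\operatorname{curl}E_1\|\le s\le1$, Lemma 2.1 gives $n_{\rm TM}(E_1)\to0$.

The field $\nabla\overline U$ lies in $X_{\mathcal J}$ and is bounded there. Its curl, its TE traces and its restriction to $\Omega_M$ all vanish. Testing with it and dividing by $-z^2$, we find
$$\|\nabla U\|^2+\sum_\pm\int_{\rho>K}\kappa^{-1}|T_{{\rm TM},\pm}(\xi;\nabla U)|^2\,\mathrm d\xi\to0 .$$
Since $\operatorname{Re}\kappa^{-1}>0$, we get $\|\nabla U\|\to0$. Hence $\|E\|\to0$, and $n_{\rm TM}(E)\to0$ by Lemma 2.1.

*Step 3.* Test with $\overline E$. Using $\operatorname{Re}\tau\ge\delta^{-2}/2$ and $\operatorname{Re}\kappa>0$,
$$\operatorname{Re}s^{-2}a^\sharp(E,\overline E)\ge\tfrac12\|E\|_X^2-C\big(\|E\|^2+n_{\rm TM}(E)^2\big)\to\tfrac12 .$$
This is a contradiction. ∎

Fix an eigenvalue $\mu$ of multiplicity $n$ with $\sqrt\mu\in\mathcal B$. Put
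$$\mathcal J=\{j:\mu_j=\mu\},\qquad k_0=s\sqrt\mu .$$
For a small fixed $r$, condition (4.3) holds on the set $|z-\sqrt\mu|<2r$, $|\zeta-1|<2r$. We work on this set.

For $j\in\mathcal J$ there is a unique $E_j\in F_j+X_{\mathcal J}$ with $a(E_j,\cdot)=0$ on $X_{\mathcal J}$. It is holomorphic in $(k,\zeta)$. By (3.8), (4.1) and Proposition 4.1,
$$\|E_j-F_j\|_X\lesssim\varepsilon.\tag{4.4}$$
Define the symmetric $n\times n$ matrix $M_{ij}(k,\zeta)=a(E_i,E_j)$.

**Lemma 4.2.** *For the physical $\zeta$, the resonances in $|k-k_0|<2rs$ are the zeros of $\det M$, with multiplicity. Moreover*
$$M(k,\zeta)=\Big(\frac{\mu h}{d_\zeta}-k^2\Big)I+M_1(k,\zeta),\qquad M_1=O(s^2\varepsilon^2).\tag{4.5}$$

*Proof.* In the splitting $X=X_{\mathcal J}\oplus\operatorname{span}\{E_j\}$, the form $a$ is block diagonal and its first block is invertible. This proves the first claim. Next, $M_{ij}=a(F_i,F_j)+a(F_i,E_j-F_j)$. Apply Lemma 3.4, (4.1) and (4.4), noting that $\pi_i(E_j-F_j)=0$. ∎

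The radiative width is hidden in the remainder $M_1$. To extract it, define for unit vectors $\omega$ with $\pm\omega_3>0$
$$\Phi_j(\omega)=\frac1{2\pi}\,\omega\times\int_\Gamma\varphi_j(\sigma,\pm l/2)\,\mathbf t(\sigma)\,e^{-ik\omega\cdot x(\sigma)}\,\mathrm d\sigma .$$
For $k\ge0$ and $i,j\in\mathcal J$, the radiation matrices are
$$\mathcal P^\pm_{ij}(k)=\int_{\pm\omega_3>0}\Phi_i\cdot\overline{\Phi_j}\,\mathrm d\omega,\qquad\mathcal P=\mathcal P^++\mathcal P^-.\tag{4.6}$$
They are positive semidefinite and smooth in $k$. The substitution $(\omega_1,\omega_2)\to-(\omega_1,\omega_2)$ shows that they are real.

**Lemma 4.3.** *For real $k$ and $\zeta=1$,*
$$\operatorname{Im}M(k,1)=-hk^3\big(\mathcal P(k)+O(\varepsilon)\big).$$

*Proof.* Let $c$ be a real unit vector, $E=\sum c_jE_j$ and $e=Q^{-1}(E|_G)$. Since $\overline E-E\in X_{\mathcal J}$, we have $c^TMc=a(E,\overline E)$. The number $a^\sharp(E,\overline E)$ is real, and $E|_G=e+\mathcal Ne$. Therefore
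$$\operatorname{Im}c^TMc=\operatorname{Im}\tau\langle\mathcal Ne,\overline e\rangle=\operatorname{Im}\sum_\alpha\int_{\mathcal C}Y_\alpha H_\alpha\,\rho\,\mathrm d\rho,$$
where
$$H_\alpha(\rho)=(2\pi)^{-2}\int_0^{2\pi}m_\alpha(-\xi;e)\,m_\alpha(\xi;\overline e)\,\mathrm d\theta .$$
The function $H_\alpha$ is holomorphic. For real $\rho$ its integrand is $|m_\alpha(-\xi;e)|^2$, so it is real. By Lemma 3.5 and (4.4),
$$H_\alpha(\rho)=\frac h{(2\pi)^2}\int_0^{2\pi}\Big|\sum_jc_jm^0_{\alpha j}(\xi)\Big|^2\mathrm d\theta+O(h\varepsilon),\qquad0\le\rho\le K.\tag{4.7}$$

We move $\mathcal C$ back to the real axis. In the TE channels $Y_\alpha$ has no pole. In the TM channels $Y_\alpha=-k^2/(\kappa-k^2Z_\alpha)$. Since $\beta^2=\tau+\kappa^2$, the quantity $Z_\alpha$ is a holomorphic function of $\kappa$ on $|\kappa|\le2K$. It equals $\delta(1+O(\delta^2))$ and is real for real $\kappa$. By Rouché's theorem the denominator has exactly one zero $\kappa_\alpha$, which is therefore real, and $\kappa_\alpha=k^2\delta(1+O(\delta^2))$. The poles $\rho_\alpha=(k^2+\kappa_\alpha^2)^{1/2}$ are the surface plasmons guided by the slab, and the path passes below them.

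For real $\rho>k$, $Y_\alpha$ is real. Near $\rho=k$ it is bounded. For $\rho<k$ we have $\kappa=-iq$, with $q=(k^2-\rho^2)^{1/2}$, and $\Lambda_\alpha=-i|\Lambda_\alpha|$. Hence
$$-\operatorname{Im}c^TMc=\sum_\alpha\int_0^k\frac{|\Lambda_\alpha|H_\alpha}{1+|\Lambda_\alpha|^2Z_\alpha^2}\,\rho\,\mathrm d\rho+\pi\sum_{\alpha=({\rm TM},\pm)}\frac{k^2\kappa_\alpha H_\alpha(\rho_\alpha)}{1-k^2\partial_\kappa Z_\alpha(\kappa_\alpha)}.\tag{4.8}$$
The second sum is $O(hk^4\delta)$. Since $|\Lambda_\alpha|$ equals $q$ or $k^2/q$, and $\rho\,\mathrm d\rho=-q\,\mathrm dq$,
$$\int_0^k|\Lambda_\alpha|\,\rho\,\mathrm d\rho\lesssim k^3,\qquad\int_0^k|\Lambda_\alpha|\min(1,\delta|\Lambda_\alpha|)^2\,\rho\,\mathrm d\rho\lesssim k^4\delta.\tag{4.9}$$
So the denominators in the first sum can be dropped at a cost $O(hk^4\delta)$.

Finally insert (4.7) and substitute $\xi=k(\omega_1,\omega_2,0)$. Then $\rho\,\mathrm d\rho\,\mathrm d\theta=kq\,\mathrm d\omega$, and the TE and TM weights become $k^3\omega_3^2$ and $k^3$. The sum over the two parities equals the sum over the two faces. For a horizontal vector $v$,
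$$|\omega\times(e_3\times v)|^2=\omega_3^2|\mathbf p_{\rm TE}\cdot v|^2+|\mathbf p_{\rm TM}\cdot v|^2 .$$
The right side of (4.8) is therefore $hk^3(c^T\mathcal Pc+O(\varepsilon))$. Since $\operatorname{Im}M$ is real symmetric, the lemma follows. ∎

### 4.3 Asymptotics of the resonances

From now on $\zeta$ takes its physical value. The damping matrix of the eigenvalue $\mu$ is
$$\mathcal D=\frac{\gamma\delta\,I+\mu h^2\,\mathcal P(k_0)}{h+2\delta}.\tag{4.10}$$

**Theorem 4.4.** *There is $\eta_0>0$, depending only on $\Gamma$, $l$ and $C_0$, such that the following holds whenever $\eta\le\eta_0$. The resonances in $s\mathcal B$ form one cluster for each Neumann eigenvalue $\mu$ of $\Sigma$ with $\sqrt\mu\in\mathcal B$. The total multiplicity of the cluster equals the multiplicity $n$ of $\mu$. For each resonance $k$ in it, there is a unit vector $c\in\mathbb C^n$ such that*
$$\operatorname{Re}k=\sqrt{\frac{\mu h}{h+2\delta}}\,\Big(1+O\big(d|\log d|+\gamma^2/s^2\big)\Big),\qquad-2\operatorname{Im}k=c^*\mathcal Dc+O(\eta w).$$
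*A corresponding resonant field equals $h^{-1/2}\sum c_j\varphi_j\nu+O(\varepsilon)$ in $L^2(G)^3$.*

*Proof.* We have $\zeta=1+O(\eta)$. Outside the discs $|z-\sqrt\mu|<r$, Proposition 4.1 applies with $\mathcal J=\emptyset$. So there is no resonance there.

Let $|k-k_0|\le rs$ and put $\vartheta=\eta+|k-k_0|/s$. From $\zeta=1+i\gamma/(2k)+O(\gamma^2/s^2)$ we get
$$\frac{\mu h}{d_\zeta}=k_0^2-i\,\frac{k_0^2}{k}\,\frac{\gamma\delta}d+O\Big(\frac{\gamma^2\delta}d\Big).\tag{4.11}$$
Thus $M=(k_0^2-k^2)I+O(s^2\varepsilon^2+s\gamma)$. By Rouché's theorem, $\det M$ has exactly $n$ zeros in the disc. They satisfy $|k-k_0|\lesssim s\varepsilon^2+\gamma$.

Cauchy's estimates for $M_1$ in the two variables $(z,\zeta)$ give
$$M_1(k,\zeta)=M_1(\operatorname{Re}k,1)+O\big(s\varepsilon^2(|\operatorname{Im}k|+\gamma)\big).$$
The imaginary part of $M_1(\operatorname{Re}k,1)$ is given by Lemma 4.3. Combine this with (4.5), (4.11), (2.2) and $hk_0^2=\mu h^2/d$. The result is
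$$\operatorname{Re}M=\big(k_0^2-\operatorname{Re}(k^2)\big)I+O\big(s^2\varepsilon^2+\gamma^2+\gamma|\operatorname{Im}k|\big),\tag{4.12}$$
$$\operatorname{Im}M=-2\operatorname{Re}k\,\operatorname{Im}k\;I-k_0\mathcal D+O\big(\vartheta sw+s\varepsilon^2|\operatorname{Im}k|\big).\tag{4.13}$$

At a resonance we have $\vartheta\lesssim\eta$. Take a unit vector $c$ with $Mc=0$. Both $\operatorname{Re}M$ and $\operatorname{Im}M$ are real symmetric, so
$$c^*(\operatorname{Re}M)c=c^*(\operatorname{Im}M)c=0 .$$
By (4.12) and (4.13), these two equations give the two asserted formulas. The resonant field in $G$ is $Q^{-1}\sum c_jE_j$. Its expansion follows from (3.3), (4.4) and Lemma 3.4. ∎

**Remark 4.5.** Take the unit circle, and suppose the eigenspace of $\mu=m^2$ is spanned by $\cos m\sigma$ and $\sin m\sigma$. Carrying out the integration over $\omega$ in (4.6) gives $\mathcal P=P_mI$, where
$$P_m(k)=\frac1{lk}\int_0^{2k}\Big(\frac{J_{2m-2}(x)+J_{2m+2}(x)}2-\frac{m^2}{k^2}J_{2m}(x)\Big)\mathrm dx .$$
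For $\gamma=0$ and $\delta/h\to0$, this reproduces the width of the near-$|m|$ resonance in [13, Theorem 4.1], with one difference. The arXiv version of [13] has the upper limit $k$ in the Bessel integrals. Our factor $2$ comes from the chord length $2\sin(\theta/2)$.

## 5 Field enhancement and transmission at resonant frequencies

### 5.1 A single gap

Let $k$ be real and $E^{\rm inc}=E^0e^{-ik(x_3-l/2)}$, where $E^0$ is a real horizontal unit vector. Inside the unperforated slab,
$$E^{\rm fl}=-ikE^0\sum_\pm\frac{v_\pm(x_3)}{1-ikv_\pm(l/2)},\qquad\text{with }\rho=0.\tag{5.1}$$
The transmission cross section $\sigma_T$ is the power that $E^{\rm sc}$ radiates into the lower half space, divided by the incident intensity. In terms of the trace on the lower face,
$$\sigma_T=\frac1{2k}\sum_{p\in\{{\rm TE},{\rm TM}\}}\int_{\rho<k}|\Lambda_p|\,\big|T_{p,+}(-\xi;E^{\rm sc})-T_{p,-}(-\xi;E^{\rm sc})\big|^2\,\mathrm d\xi .$$

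We call $\mu$ *radiating* if $\mathcal P^-(k_0)\ge c_1I$ for a fixed $c_1>0$. Constants may now depend on $c_1$. In this case $\mathcal D\asymp wI$, so the resonances of the cluster have widths of exact order $w$. Put
$$b_j=\int_\Gamma\varphi_j(\sigma,l/2)\,\nu\cdot E^0\,\mathrm d\sigma,\qquad\lambda=2\pi/k_0 .$$

**Theorem 5.1.** *Let $\mu$ be radiating. There is $r>0$ such that, for all sufficiently small $\eta$, there is a real symmetric matrix $\mathcal K=k_0I+O(\eta^2s)$ with the following property. For real $k$ with $|k-k_0|\le rs$, set*
$$\mathbf a(k)=\big(\tfrac12\mathcal D-i(k-\mathcal K)\big)^{-1}b .$$
*Then*
$$h^{-1/2}\Big\|E-\sum_j\mathbf a_j(k)\varphi_j\nu\Big\|_G\lesssim\frac\eta w,\qquad\sigma_T(k)=h^2k_0^2\Big(\mathbf a^*\mathcal P^-(k_0)\mathbf a+O\big(\eta/w^2\big)\Big).\tag{5.2}$$
*If $b\ne0$, the maxima over this interval satisfy*
$$\max_k\frac{\|E\|_G}{|G|^{1/2}}\asymp\frac{h+2\delta}{h^2+\gamma\delta},\qquad\max_k\sigma_T\asymp\lambda^2\Big(\frac{h^2}{h^2+\gamma\delta}\Big)^2.\tag{5.3}$$

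*Proof.* *Step 1: the matrix $\mathcal K$.* For real $k$ let $H(k)=\operatorname{Re}M$. By (4.12), (4.5) and Cauchy's estimates,
$$H(k_0)=O(\eta^2s^2),\qquad H'(k)=-2k_0\big(I+O(\vartheta)\big).$$
For small $r$, the ordered eigenvalues of $H(k)$ are strictly decreasing. Each has one zero $k_i=k_0+O(\eta^2s)$, $i=1,\dots,n$. Choose real unit vectors $x_i\in\ker H(k_i)$, orthonormal among equal values of $k_i$.

If $k_i\ne k_j$, the identity $x_j^T(H(k_i)-H(k_j))x_i=0$ gives $x_i\cdot x_j=O(\eta)$. Thus the matrix with columns $x_i$ is within $O(\eta)$ of an orthogonal matrix $U_0$. Put $\mathcal K=U_0\operatorname{diag}(k_i)U_0^T$. Since $H(k)x_i=-2k_0(k-k_i)(x_i+O(\vartheta))$,
$$H(k)=-2k_0\,(I+O(\vartheta))\,(k-\mathcal K)\,(I+O(\eta)).$$
Adding the imaginary part (4.13) gives
$$M=-2ik_0\,(I+O(\vartheta))\,\big(\tfrac12\mathcal D-i(k-\mathcal K)+O(\vartheta w)\big)\,(I+O(\eta)).$$

Let $\mathcal G=(\frac12\mathcal D-i(k-\mathcal K))^{-1}$. The real part of the quadratic form of $\mathcal G^{-1}$ shows that $\|\mathcal G\|\lesssim1/w$. Its imaginary part shows that $\|\mathcal G\|\lesssim1/|k-k_0|$ when $|k-k_0|\ge\eta s$. Since $1/s\lesssim\eta/w$ by (2.2), we get
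$$\vartheta\|\mathcal G\|\lesssim\eta/w,\qquad\text{and hence}\qquad-2ik\,M^{-1}=\mathcal G+O(\eta/w).\tag{5.4}$$

*Step 2: the field.* We solve (4.2) with $f=E^{\rm fl}|_G$. By (5.1), $f$ is a combination of the fields $W_\alpha$ at $\rho=0$, with coefficients $O(k)$. By Lemma 3.5 and (4.4), the right side $\mathcal L(F)=\tau\langle f,Q^{-1}F\rangle$ satisfies
$$|\mathcal L(F)|\lesssim sh^{1/2}\|F\|_X,\qquad\mathcal L(E_j)=-2ikh^{1/2}\big(b_j+O(\varepsilon)\big).$$
Write $V=\sum c_jE_j+V'$ with $V'\in X_{\mathcal J}$. Proposition 4.1 gives $\|V'\|_X\lesssim h^{1/2}/s$, and $c$ solves $Mc=(\mathcal L(E_j))_j$. By (5.4) and (4.4),
$$\Big\|V-h^{1/2}\sum_j\mathbf a_jF_j\Big\|_X\lesssim h^{1/2}\eta/w .$$
Recall that $e=Q^{-1}(f+V|_G)$, where $\|f\|_G^2\lesssim h\delta^3$ and $[f]\lesssim h\delta$. Lemmas 3.1, 3.4 and 3.5 now give the first estimate in (5.2), together with
$$m_\alpha(\xi;e)=h\Big(\sum_j\mathbf a_jm^0_{\alpha j}(\xi)+O(\eta/w)\Big).\tag{5.5}$$

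*Step 3: the transmitted power.* Formula (3.5) extends to real $k>\rho$. There $\Lambda_\alpha$ is purely imaginary and $Z_\alpha=\delta(1+O(\eta))$. Hence
$$|(1+\Lambda_\alpha Z_\alpha)^{-1}-1|\lesssim\min(1,\delta|\Lambda_\alpha|).$$
Insert (5.5), and use (4.9), the bound $(k\delta)^{1/2}\lesssim\varepsilon$ and the change of variables in Lemma 4.3. This gives
$$\sigma_T^{1/2}=hk\Big(\big(\mathbf a^*\mathcal P^-(k)\mathbf a\big)^{1/2}+O(\eta/w)\Big).$$
Square this and replace $k$ by $k_0$, using $\vartheta|\mathbf a|\lesssim\eta/w$. This proves (5.2).

*Step 4: the maxima.* We always have $|\mathbf a|\lesssim1/w$. Some unit eigenvector $x$ of $\mathcal K$ has $|x\cdot b|\ge|b|/\sqrt n$. When $k$ equals its eigenvalue, $x\cdot b=\frac12x\cdot\mathcal D\mathbf a$, so $|\mathbf a|\gtrsim1/w$. Now (5.3) follows from (5.2), because $hk_0^2/w=\mu h^2/(h^2+\gamma\delta)$. ∎

**Remark 5.2.** The matrix $\mathcal P^-(k)$ is positive definite for every $k>0$. Indeed, suppose $\sum c_j\Phi_j=0$ on the lower hemisphere, and let $\varphi=\sum c_j\varphi_j$. The Fourier transform of the measure $\varphi(\sigma,-l/2)\,\mathbf t\,\mathrm d\sigma$ is horizontal and parallel to $\omega$. So it vanishes on a disc, and hence everywhere. Then $\varphi$ has zero Cauchy data, and $\varphi=0$. Consequently *every* $\mu>0$ is radiating as long as $\delta/h$ stays bounded.

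An eigenvalue is radiating uniformly for all $\delta/h$ if in addition $\mathcal P^-(0)>0$. This means that the dipole moments $\int_\Gamma\varphi_j(\sigma,-l/2)\,\mathbf t\,\mathrm d\sigma$ are linearly independent. An example is $\mu=(2\pi/|\Gamma|)^2$, when it has multiplicity two and $\Gamma$ has positive curvature. In that case, for a horizontal $v\neq0$, the function $\mathbf t\cdot v$ has mean zero and exactly two sign changes, so its first Fourier coefficient does not vanish. The same argument shows that $b\ne0$ for every polarization.

**Corollary 5.3.** *Let $\Gamma$ be the unit circle, $\mu=1$ and $l\notin\pi\mathbb N$. Then $\lambda=2\pi\sqrt{1+2\delta/h}$ and, with $P_1=P_1(k_0)$,*
$$\max_k\sigma_T=\frac{\lambda^2}{2\pi lP_1}\Big(1+\frac{\gamma\delta}{h^2P_1}\Big)^{-2}\big(1+O(\eta)\big).$$
*In the plasmonic regime $h\ll\delta$ this becomes*
$$\max_k\sigma_T=\frac{3\lambda^2}{4\pi}\Big(1+\frac{3l\gamma\delta}{2h^2}\Big)^{-2}\big(1+O(\eta+h/\delta)\big).$$

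*Proof.* The eigenfunctions are $(\pi l)^{-1/2}\cos\sigma$ and $(\pi l)^{-1/2}\sin\sigma$, so $|b|^2=\pi/l$ and $\mathcal P^\pm=\frac12P_1I$. The symmetric matrix $M$ commutes with the rotation by $\pi/2$. It is therefore scalar, and so is $\mathcal K$. Now use (5.2) and $P_1(k)=2/(3l)+O(k^2)$. ∎

### 5.2 A periodic array of gaps

Repeat the unit circular gap on the lattice $L\mathbb Z^2$, with $2<L<2\pi$ fixed and $l\notin\pi\mathbb N$. Take $\mu=1$ and $E^0=e_1$, and look for periodic fields. Since $k_0=s<2\pi/L$, only the zeroth diffraction order propagates near $k_0$. By the symmetry $x_2\to-x_2$, it is polarized along $e_1$. Let $\mathsf r(k)$ and $\mathsf t(k)$ be the reflected and transmitted amplitudes, measured on the two faces.

**Theorem 5.4.** *Put $D_{\rm rad}=2\pi h/(lL^2)$ and $D_{\rm ohm}=\gamma\delta/(h+2\delta)$. There is $r>0$ such that, for all sufficiently small $\eta$, there is a real $k_*=s(1+O(\eta^2))$ with*
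$$\mathsf t(k)=\frac{D_{\rm rad}}{D_{\rm rad}+D_{\rm ohm}-2i(k-k_*)}+O(\eta)\qquad\text{for real }k,\ |k-s|\le rs.$$
*If $\gamma=0$, then $|\mathsf t(k)|=1$ at some $k=k_*+O(\eta h)$.*

*Proof.* Take $S$ and $G$ in one period cell. Replace $\int\mathrm d\xi$ by $L^{-2}\sum_\xi$ over the dual lattice, and choose $r$ with $1+2r<2\pi/L$. At $\xi=0$ use $\mathbf p_\alpha\in\{e_1,e_2\}$ and $\Lambda_\alpha=-ik$. The preceding arguments change in three places.

1. The operator $\mathcal N$ is the finite sum over $|\xi|\le K$. Its coefficients are bounded and holomorphic for $|z-1|<2r$, so Lemma 3.1 holds there without a contour.
2. The bound (3.9) holds for the sum over $|\xi|>K$. Indeed, the periodic and planar $H^{-1/2}$ norms are equivalent for functions supported in a fixed compact subset of the cell.
3. In Lemma 4.3, $Y_\alpha$ is real except at $\xi=0$, where $\operatorname{Im}Y_\alpha=-k(1+O(\delta^2))$. Hence $\operatorname{Im}M(k,1)=-k(D_{\rm rad}I+O(h\varepsilon))$.

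The inequalities (2.2) remain true with $w'=h+\gamma\delta/d$ in place of $w$. So (4.13), (5.4) and (5.5) hold with $w'$ and $\mathcal D=(D_{\rm rad}+D_{\rm ohm})I$. As in Corollary 5.3, $\mathcal K=k_*I$ is scalar.

Now evaluate (3.5) and (5.5) at $\xi=0$. We have $h|b|^2/L^2=D_{\rm rad}/2$, and $E^{\rm fl}=O(\delta)$ on the faces. This gives the formula for $\mathsf t$. Since $\varphi_j$ is the same on both faces, it also gives $1+\mathsf r=\mathsf t+O(\eta)$.

Let $\gamma=0$. We finish with a symmetry argument of the type used in [5, 17]. Energy conservation for the even and odd parts of the solution in $x_3$ gives $|\mathsf r\pm\mathsf t|=1$. Hence $|\mathsf r|^2+|\mathsf t|^2=1$ and $\operatorname{Re}(\mathsf r\overline{\mathsf t})=0$. On $|k-k_*|\le D_{\rm rad}$, the function $\mathsf r/(i\mathsf t)$ is therefore real and continuous. It equals $2(k-k_*)/D_{\rm rad}+O(\eta)$, so it vanishes at some $k=k_*+O(\eta h)$. There $|\mathsf t|=1$. ∎

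## 6 Discussion and conclusion

The plasmons of the metal act on the resonances of a single gap in two ways. Those on the walls of the gap act at leading order. They multiply each frequency by $(1+2\delta/h)^{-1/2}$ and produce the Ohmic width $\gamma\delta/(h+2\delta)$. Those on the faces of the slab contribute the residue term in (4.8), which for a radiating mode is only a fraction $O(k\delta)$ of the radiative width.

By (5.3), the enhancement $1/h$ of the perfect conductor has the correct order when $\delta\lesssim h$ and $\gamma\delta\lesssim h^2$. For $\sqrt{\gamma\delta}\ll h\ll\delta$, a real metal gives the larger enhancement $\delta/h^2$. Once $h$ is below both $\delta$ and $\sqrt{\gamma\delta}$, the enhancement saturates at order $1/\gamma$. An array tolerates more loss than a single gap when $h\ll\delta$: by Theorem 5.4, its peak transmission is of order one exactly when $\gamma\delta\lesssim h(h+2\delta)$.

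The results have three limitations. They require weak damping, so they do not cover the microwave regime $\gamma\gg k$ considered formally in [4]. We have bounded the shift $\mathcal K-k_0I$ but have not computed it, as [13] does for the perfectly conducting circle. For modes that cease to radiate as $h/\delta\to0$, Theorem 4.4 gives only an upper bound on the radiative width. It would also be of interest to treat arrays whose period is tuned to a plasmon of the faces, where that plasmon should no longer be a small correction.
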